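\documentclass[twocolumn,nofootinbib,aps,showpacs,showkeys]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\newcommand{\Lc}{\Lambda_{c}^{+}}
\newcommand{\Xp}{\Xi_{c}^{+}}
\newcommand{\Xz}{\Xi_{c}^{0}}
\newcommand{\td}{\tilde{\delta}}

\begin{document}

\title{The $\Xi_{c}^{+}$ lifetime from Cabibbo suppressed decays
beyond the $SU(3)_{flavor}$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing model-independent relations for the nonleptonic width of $\Xp$ are
violated at first order in $SU(3)_{flavor}$ breaking. We derive a relation for
the $\Xp$ lifetime that is protected in two ways. In the symmetry limit it is
exact, without the {\em Heavy-Quark Expansion} or quark-hadron duality. Away
from that limit, the valence matrix elements of all dimension-6 operators
cancel, however strongly they break the symmetry. The relation uses inclusive
widths of $\Lc$ and $\Xz$ and the Cabibbo suppressed fraction of nonleptonic
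$\Xp$ decays. We show that the underlying sum rule is unique and that one input
beyond the $\Lc$ and $\Xz$ widths is necessary. The ratio
$\tau(\Xi_{b}^{0})/\tau(\Lambda_{b}^{0})$ can also serve as this input. We
further show that the three nonleptonic Cabibbo classes of any single charmed
hadron obey a sum rule whose first spectator correction is of order
$1/m_{c}^{5}$. Several of the required branching ratios are still unmeasured,
and we estimate the precision needed.
\end{abstract}

\pacs{12.39.Hg; 13.30.-a; 14.20.Lq; 11.30.Hv}
\keywords{Lifetimes of charmed baryons; Flavor symmetry breaking;
Inclusive sum rules; Heavy-Quark Expansion}

\maketitle

The lifetimes of charmed hadrons test the {\em Heavy-Quark Expansion (HQE)}
\cite{review} at the edge of its range of validity. For the antitriplet baryons
they are known at the percent level. The values collected in \cite{GMN} are
\begin{eqnarray}
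\label{eq:exp}
\tau(\Lc) & = & (202.4 \pm 3.1) \, {\rm fs} \, , \nonumber \\
\tau(\Xp) & = & (456 \pm 5) \, {\rm fs} \, , \nonumber \\
\tau(\Xz) & = & (152.0 \pm 2.0) \, {\rm fs} \, .
\end{eqnarray}
Direct calculations accommodate this hierarchy \cite{GMN,ChengLiu} and now
include radiative corrections to spectator effects of dimension 7 \cite{Liu}.
They take the four-quark matrix elements from quark models, so a comparison
with (\ref{eq:exp}) tests the model together with the expansion.

Models can be avoided by relating observables to one another. Voloshin
\cite{Vol} expressed the splittings of semileptonic and Cabibbo suppressed
widths through lifetime differences. Guberina and \v Stefan\v ci\'c \cite{GS}
expressed $\tau(\Xp)$ through inclusive quantities of $\Lc$ and $\Xz$. Both
works stop at dimension 6 and assume $SU(3)_{flavor}$ symmetry of the matrix
elements, an assumption to which \cite{GS} assigns an error of up to $30\%$.

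Relations that survive first-order symmetry breaking have recently been
developed for charm \cite{GGPS,WenWang}. Gavrilova, Grossman, Papiri, and
Schacht \cite{GGPS} showed that a $U$-spin relation which is even under
$d \leftrightarrow s$ has no correction linear in $m_{s}-m_{d}$. However, a
prediction for $\tau(\Xp)/\tau(\Lc)$ requires a relation that is {\em odd}
under this exchange, and such relations are not protected by their argument.

In this paper we treat the odd relations by expressing their violation through
other observables. The resulting lifetime formula is exact in the symmetry
limit, and it is insensitive to symmetry breaking in the leading valence matrix
elements. The idea of protecting one prediction by two independent limits comes
from the double ratios of Grinstein \cite{Grinstein}.

We work to lowest order in $G_{F}$, assume isospin symmetry, and neglect
electromagnetism and $V_{cb}V_{ub}$. The decays
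$\Xi_{Q} \rightarrow \Lambda_{Q}\pi$, in which the heavy quark survives, are
understood to be subtracted from all widths. With $c=\cos\theta_{c}$ and
$s=\sin\theta_{c}$, the width of a charmed hadron is
$\Gamma=\Gamma_{NL}+2\Gamma_{SL}$, where
\begin{eqnarray}
\label{eq:def}
\Gamma_{NL} & = & c^{4} N_{0} + c^{2}s^{2} N_{1} + s^{4} N_{2} \, ,
\nonumber \\
\Gamma_{SL} & = & c^{2} L_{s} + s^{2} L_{d} \, .
\end{eqnarray}
The reduced widths $N_{0}$, $N_{1}$, and $N_{2}$ describe the Cabibbo favored,
singly suppressed, and doubly suppressed nonleptonic decays. The widths $L_{s}$
and $L_{d}$ describe $c \rightarrow s \overline{l} \nu_{l}$ and
$c \rightarrow d \overline{l} \nu_{l}$, averaged over $l=e,\mu$. All five are
observables, distinguished by the strangeness and lepton content of the final
state.

We first consider, for a single hadron $H$, the combination
\begin{equation}
\label{eq:Delta}
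\Delta(H) = N_{0}(H) + N_{2}(H) - N_{1}(H) \, .
\end{equation}
Let ${\cal H}_{qq'}$ be the Hamiltonian for $c \rightarrow q \overline{q}' u$
without its {\em CKM} factor. The nonleptonic Hamiltonian is
$c^{2}h_{-1}+\sqrt{2}\,cs\,h_{0}-s^{2}h_{1}$, with $h_{-1}={\cal H}_{sd}$,
$h_{0}=({\cal H}_{ss}-{\cal H}_{dd})/\sqrt{2}$, and $h_{1}={\cal H}_{ds}$.
Up to phases, the $h_{m}$ form a triplet of the group $SU(2)_{L}$ that rotates
the left-handed $d$ and $s$ fields. They are therefore also a triplet of
$U$-spin \cite{Uspin}. If ${\cal T}_{m}$ is the absorptive part of the
correlator of $h_{m}^{\dagger}$ and $h_{m}$, then
\begin{equation}
\label{eq:rank2}
\Delta(H) = \langle H | \sum_{m=-1}^{1} (3m^{2}-2)\, {\cal T}_{m}
| H \rangle \, .
\end{equation}
The weights $3m^{2}-2$ project the product of two triplets onto spin 2. Members
of an antitriplet have $U \leq 1/2$, so for them $\Delta=0$ exactly in the
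symmetry limit.

Away from that limit we use the {\em HQE}, which represents (\ref{eq:rank2}) as
a series of local operators, with dimension $D$ suppressed by $m_{c}^{3-D}$. In
a mass-independent scheme the light-quark mass matrix enters each term
polynomially and can be treated as a spurion. Every term must then carry spin 2
under $SU(2)_{L}$. Consider a term with $n_{q}$ fields of $d$ or $s$ flavor and
$n_{m}$ factors of the mass matrix. Each of these objects has at most one
doublet index of $SU(2)_{L}$, and spin 2 requires four. Hence
$n_{q}+n_{m} \geq 4$, with $n_{q}$ even. The term is suppressed by at least
$3n_{q}/2+n_{m}$ powers of $1/m_{c}$. The lowest possibilities are
$(n_{q},n_{m})=(0,4)$, $(2,2)$, and $(4,0)$, so that
\begin{equation}
\label{eq:single}
\frac{\Delta(H)}{\Gamma_{0}} =
O\!\left(\frac{m_{s}^{4}}{m_{c}^{4}}\right)
+ O\!\left(\frac{m_{s}^{2}\Lambda^{3}}{m_{c}^{5}}\right)
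+ O\!\left(\frac{\Lambda^{6}}{m_{c}^{6}}\right) .
\end{equation}
Here $\Gamma_{0}=G_{F}^{2}m_{c}^{5}/192\pi^{3}$ and $\Lambda$ is a hadronic
scale. The counting is the one familiar from $D^{0}$--$\overline{D}^{0}$ mixing
\cite{mixing}. It holds to all orders in $\alpha_{s}$ and uses no symmetry of
the state $H$. In particular, all four-quark operators of dimensions 6 and 7
drop out of $\Delta$.

For comparison, the sum rule of \cite{GGPS}, summed over final states, gives
$\Delta(\Lc)+\Delta(\Xp)=O((m_{s}-m_{d})^{2})$. At the price of using the
{\em HQE}, Eq.~(\ref{eq:single}) constrains each baryon separately. From now on
we set $\Delta=0$, which gives
\begin{equation}
\label{eq:N02}
N_{0} = \frac{\Gamma_{NL}-s^{2}N_{1}}{c^{2}-s^{2}} \, , \qquad
N_{2} = N_{1}-N_{0} \, .
\end{equation}

Next we compare different baryons. Isospin gives $L_{s}(\Xp)=L_{s}(\Xz)$.
We define six further differences:
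\begin{eqnarray}
\label{eq:deltas}
\delta_{1} & = & N_{0}(\Xp)-N_{2}(\Lc) \, , \nonumber \\
\delta_{2} & = & N_{2}(\Xp)-N_{0}(\Lc) \, , \nonumber \\
\delta_{3} & = & N_{0}(\Xz)-N_{2}(\Xz) \, , \nonumber \\
\delta_{4} & = & L_{s}(\Xz)-L_{d}(\Xz) \, , \nonumber \\
\delta_{5} & = & L_{d}(\Xz)-L_{d}(\Lc) \, , \nonumber \\
\delta_{6} & = & L_{d}(\Xp)-L_{s}(\Lc) \, .
\end{eqnarray}
All six vanish exactly in the symmetry limit. The permutation
$d \leftrightarrow s$ exchanges $\Lc$ with $\Xp$, $N_{0}$ with $N_{2}$, and
$L_{s}$ with $L_{d}$, and it maps $\Xz$ onto itself. This accounts for all of
them except $\delta_{5}$. The permutation $u \leftrightarrow s$ exchanges $\Lc$
with $\Xz$ and preserves the $c \rightarrow d$ current, so $\delta_{5}$
vanishes too.

Together with the isospin relation and the three conditions $\Delta=0$, these
are ten independent relations among fifteen widths. The symmetry implies no
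other linear relation, since the covariant parametrization of \cite{GS} leaves
five widths free.

Equations (\ref{eq:def}), (\ref{eq:N02}), and (\ref{eq:deltas}) yield
\begin{eqnarray}
\label{eq:old}
\Gamma(\Xp) & = & N_{1}(\Lc)-\Gamma_{NL}(\Lc) \nonumber \\
& & + \, 2c^{2}L_{s}(\Xz)+2s^{2}L_{s}(\Lc) \nonumber \\
& & + \, c^{2}\delta_{1}+s^{2}\delta_{2}+2s^{2}\delta_{6} \, .
\end{eqnarray}
In the symmetry limit this is the lifetime formula of \cite{GS}, with the terms
of order $s^{4}$ retained. Thus that formula follows from symmetry alone, and
improving it means controlling the last line of (\ref{eq:old}).

To do so we expand through order $1/m_{c}^{3}$. The light degrees of freedom of
these baryons have $J^{P}=0^{+}$. Heavy-quark spin symmetry then leaves two
four-quark matrix elements for each light flavor $q$ \cite{NS,Vol}:
\begin{eqnarray}
\label{eq:XY}
X_{q} & = & \frac{G_{F}^{2}m_{c}^{2}}{4\pi} \langle
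(\overline{c}_{i}\gamma^{\mu}c_{i})(\overline{q}_{k}\gamma_{\mu}q_{k})
\rangle \, , \nonumber \\
Y_{q} & = & -\frac{G_{F}^{2}m_{c}^{2}}{4\pi} \langle
(\overline{c}_{i}\gamma^{\mu}c_{k})(\overline{q}_{k}\gamma_{\mu}q_{i})
\rangle \, .
\end{eqnarray}
Here $i,k$ are color indices, $\langle c^{\dagger}c \rangle=1$, and the
operators are normalized at $m_{c}$. We use the color-octet combination
$Z_{q}=X_{q}+3Y_{q}$ and the vectors $\bm{v}_{q}=(Y_{q},Z_{q})$. The Darwin
operator is proportional to $\sum_{q}Z_{q}$ by the gluon equation of motion, so
it is included as a contribution of order $\alpha_{s}$.

The coefficients of dimension-6 operators do not depend on light-quark masses.
To all orders in $\alpha_{s}$, the four-quark parts of the widths, which we
mark by a tilde, therefore have the form
\begin{eqnarray}
\label{eq:rates}
\tilde{N}_{0} & = & \bm{P}\cdot\bm{v}_{s}+\bm{E}\cdot\bm{v}_{d}
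+\bm{I}\cdot\bm{v}_{u} \, , \nonumber \\
\tilde{N}_{2} & = & \bm{P}\cdot\bm{v}_{d}+\bm{E}\cdot\bm{v}_{s}
+\bm{I}\cdot\bm{v}_{u} \, , \nonumber \\
\tilde{L}_{s} & = & \bm{p}\cdot\bm{v}_{s}
+\bm{p}'\cdot(\bm{v}_{u}+\bm{v}_{d}) \, , \nonumber \\
\tilde{L}_{d} & = & \bm{p}\cdot\bm{v}_{d}
+\bm{p}'\cdot(\bm{v}_{u}+\bm{v}_{s}) \, .
\end{eqnarray}
The vectors $\bm{P}$, $\bm{E}$, and $\bm{I}$ describe positive Pauli
interference, W-exchange, and negative Pauli interference.

We take the leading-order coefficients from Eqs.~(4)--(8) of \cite{Vol},
writing the Wilson coefficients of the weak Hamiltonian as
$C_{\pm}=C_{1}\pm C_{2}$:
\begin{eqnarray}
\label{eq:LOXY}
\bm{P}\cdot\bm{v} & = & (3C_{1}^{2}+2C_{1}C_{2})Y-C_{2}^{2}X \, , \nonumber \\
\bm{I}\cdot\bm{v} & = & (3C_{2}^{2}+2C_{1}C_{2})Y-C_{1}^{2}X \, , \nonumber \\
\bm{E}\cdot\bm{v} & = & 2(C_{1}^{2}+C_{2}^{2})X-4C_{1}C_{2}Y \, ,
\end{eqnarray}
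together with $\bm{p}\cdot\bm{v}=Y$ and $\bm{p}'=0$. Let
\begin{equation}
\sigma=C_{1}^{2}+C_{2}^{2} \, , \quad \rho=\frac{C_{2}^{2}}{\sigma} \, , \quad
A=3\sigma+2C_{1}C_{2} \, .
\end{equation}
Substituting $X=Z-3Y$, we have
\begin{align}
\label{eq:LO}
\bm{P} & = (A,\,-\rho\sigma) \, , & \bm{E} & = (-2A,\,2\sigma) \, ,
\nonumber \\
\bm{I} & = (A,\,-(1-\rho)\sigma) \, , & \bm{p} & = (1,\,0) \, .
\end{align}

Isospin leaves five independent vectors $\bm{v}$. Three belong to valence
quarks: the $u$ or $d$ quark of $\Lc$, the $u$ or $d$ quark of $\Xi_{c}$, and
the $s$ quark of $\Xi_{c}$. The other two belong to the nonvalence flavors of
$\Lc$ and $\Xi_{c}$. The most general breaking of $SU(3)_{flavor}$ is thus
described by
\begin{eqnarray}
\label{eq:awn}
\bm{a} & = & \bm{v}_{s}(\Xp)-\bm{v}_{u}(\Xp) \, , \nonumber \\
\bm{w} & = & \bm{v}_{u}(\Xp)-\bm{v}_{u}(\Lc) \, , \nonumber \\
\bm{n} & = & \bm{v}_{d}(\Xp)-\bm{v}_{s}(\Lc) \, .
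\end{eqnarray}
The vector $\bm{a}$ measures the effect of making the participating quark
strange, and $\bm{w}$ that of making the other light quark strange. The vector
$\bm{n}$ is the difference of two nonvalence matrix elements. We do not assume
that any of them is small. Inserting (\ref{eq:rates}) into (\ref{eq:deltas})
gives
\begin{eqnarray}
\label{eq:system}
\td_{1} & = & \bm{P}\cdot\bm{a}+(\bm{P}+\bm{I})\cdot\bm{w}
+\bm{E}\cdot\bm{n} \, , \nonumber \\
\td_{2} & = & \bm{E}\cdot\bm{a}+(\bm{E}+\bm{I})\cdot\bm{w}
+\bm{P}\cdot\bm{n} \, , \nonumber \\
\td_{3} & = & (\bm{P}-\bm{E})\cdot\bm{a} \, , \nonumber \\
\td_{4} & = & (\bm{p}-\bm{p}')\cdot\bm{a} \, , \nonumber \\
\td_{5} & = & \bm{p}\cdot\bm{w}+\bm{p}'\cdot(\bm{a}+\bm{w}+\bm{n}) \, ,
\nonumber \\
\td_{6} & = & \bm{p}\cdot\bm{n}+\bm{p}'\cdot(\bm{a}+2\bm{w}) \, .
\end{eqnarray}
At leading order the coefficients of the four valence parameters are
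\begin{equation}
\label{eq:table}
\begin{array}{c|cccc}
 & a_{Y} & a_{Z} & w_{Y} & w_{Z} \\ \hline
\td_{1} & A & -\rho\sigma & 2A & -\sigma \\
\td_{2} & -2A & 2\sigma & -A & (1+\rho)\sigma \\
\td_{3} & 3A & -(2+\rho)\sigma & 0 & 0 \\
\td_{4} & 1 & 0 & 0 & 0 \\
\td_{5} & 0 & 0 & 1 & 0
\end{array}
\end{equation}
The determinant of the last four rows has modulus
$(1+\rho)(2+\rho)\sigma^{2} \neq 0$. Up to normalization, there is therefore
exactly one combination of the five rows that vanishes. Since the determinant
is nonzero at leading order, the corresponding matrix in (\ref{eq:system}) is
invertible as a power series in $\alpha_{s}$. At every order, then,
$\td_{2},\ldots,\td_{5}$ can be used to eliminate $\bm{a}$ and $\bm{w}$ from
$\td_{1}$ and $\td_{6}$ in a unique way.

To find the combination, add the first three rows with weights $1+\rho$, $1$,
and $1-\rho$. The $w_{Z}$ column gives zero. So does the $a_{Z}$ column, since
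$2-\rho(1+\rho)=(1-\rho)(2+\rho)$. The $a_{Y}$ and $w_{Y}$ columns give
$2(1-\rho)A$ and $(1+2\rho)A$, and these are removed by the last two rows.

It remains to restore the two-quark terms. At leading order the free-quark
values of $N_{0,2}$ and $L_{s,d}$ are $A\Gamma_{0}$ and $\Gamma_{0}$. A final
strange quark multiplies them by $1-8x$, where $x=m_{s}^{2}/m_{c}^{2}$ and we
neglect $m_{u,d}$ and the lepton masses. The kinetic operator multiplies them
by $1-\mu_{\pi}^{2}/2m_{c}^{2}$, and the chromomagnetic matrix element vanishes
for a static quark. With
$\kappa=[\mu_{\pi}^{2}(\Xi_{c})-\mu_{\pi}^{2}(\Lc)]/2m_{c}^{2}$, the
differences $\delta_{i}-\td_{i}$ for $i=1,\ldots,6$ are
\begin{equation}
\label{eq:twoquark}
(-A\kappa,\;-A\kappa,\;0,\;-8x,\;-\kappa,\;8x-\kappa)\,\Gamma_{0} \, .
\end{equation}
We arrive at the sum rule
\begin{eqnarray}
\label{eq:sumrule}
\lefteqn{(1+\rho)\delta_{1}+\delta_{2}+(1-\rho)\delta_{3}} \nonumber \\
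& = & A\left[2(1-\rho)\delta_{4}+(1+2\rho)\delta_{5}\right] \nonumber \\
& & + \, (1-\rho)A(16x-\kappa)\Gamma_{0}+{\cal R} \, ,
\end{eqnarray}
which we take as the exact definition of the remainder ${\cal R}$. We have
established two properties of it. First, ${\cal R}$ vanishes identically in the
symmetry limit, because every other term in (\ref{eq:sumrule}) does. Second, at
the order considered it contains no valence matrix element. It equals
\begin{equation}
\label{eq:sea}
{\cal R}_{6} = (2+\rho)\sigma\, n_{Z}-(1+2\rho)A\, n_{Y} \, .
\end{equation}

The baryon $\Xp$ enters (\ref{eq:sumrule}) only through
$(1+\rho)N_{0}+N_{2}=N_{1}+\rho N_{0}$. Let
\begin{equation}
\phi = \frac{c^{2}s^{2}N_{1}(\Xp)}{\Gamma_{NL}(\Xp)}
\end{equation}
be the fraction of its nonleptonic decays that are singly Cabibbo suppressed.
By (\ref{eq:N02}), its nonleptonic width is
$\Gamma_{NL}=f(\phi)(N_{1}+\rho N_{0})$, where
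\begin{equation}
\label{eq:f}
f(\phi) = \left[\frac{\phi}{c^{2}s^{2}}
+\frac{\rho\,(c^{2}-\phi)}{c^{2}(c^{2}-s^{2})}\right]^{-1} .
\end{equation}
Solving (\ref{eq:sumrule}) for $N_{1}+\rho N_{0}$ and adding the semileptonic
width, we obtain our main result:
\begin{widetext}
\begin{equation}
\label{eq:main}
\frac{\tau(\Xp)}{\tau(\Lc)} = \frac{\Gamma(\Lc)}
{f(\phi)\,W+2c^{2}L_{s}(\Xz)
+2s^{2}\left[L_{s}(\Lc)+(8x-\kappa)\Gamma_{0}\right]} \, ,
\end{equation}
where
\begin{eqnarray}
\label{eq:W}
W & = & (1+\rho)N_{1}(\Lc)-\rho N_{0}(\Lc)
+(1-\rho)\left[N_{1}(\Xz)-2N_{0}(\Xz)\right] \nonumber \\
& & + \, A\left[2(1-\rho)L_{s}(\Xz)-(1-4\rho)L_{d}(\Xz)
-(1+2\rho)L_{d}(\Lc)\right]+(1-\rho)A(16x-\kappa)\Gamma_{0} \, .
\end{eqnarray}
\end{widetext}
The terms omitted from the denominator of (\ref{eq:main}) are
$f(\phi){\cal R}+2s^{2}\td_{6}$ and the corrections (\ref{eq:single}). At
leading order $\td_{6}=n_{Y}$. The only information on $\Xp$ that is used is
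$\phi$, which involves neither an absolute rate nor a semileptonic
mode.\footnote{If the semileptonic branching ratios of both $\Xi_{c}$ baryons
were used, isospin alone would give their lifetime ratio, as it does for $D$
mesons \cite{PT}. That relation places no constraint on the nonleptonic
widths.}

An input such as $\phi$ cannot be avoided. Consider any linear formula for
$\Gamma(\Xp)$ in terms of the ten widths of $\Lc$ and $\Xz$ that holds in the
symmetry limit by symmetry alone. It can differ from the first two lines of
(\ref{eq:old}) only by a combination of $\delta_{3}$, $\delta_{4}$,
$\delta_{5}$, $\Delta(\Lc)$, and $\Delta(\Xz)$. By (\ref{eq:single}) and
(\ref{eq:table}), none of these depends on $w_{Z}$ at leading order. The last
line of (\ref{eq:old}), however, contains
$-\sigma[c^{2}-(1+\rho)s^{2}]\,w_{Z}$. Every such formula therefore has a
valence error of first order in the symmetry breaking.

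For mesons the method goes less far. The single-hadron rule (\ref{eq:single})
applies unchanged. The analogue of $\delta_{1}$ is
$N_{0}(D_{s}^{+})-N_{2}(D^{+})$, and its valence part is due to W-annihilation.
This has the color factors of $\bm{P}$ in (\ref{eq:LOXY}), namely
$(3C_{1}^{2}+2C_{1}C_{2})O+C_{2}^{2}O'$, where $O$ is the operator that enters
semileptonic decays \cite{BU}. Its color-rearranged partner is $O'=O/3+2T$,
with $T$ the color-octet operator. Up to two-quark and nonvalence terms,
\begin{eqnarray}
\label{eq:meson}
N_{0}(D_{s}^{+}) & = & N_{1}(D^{+})-N_{0}(D^{+})+2C_{2}^{2}\,\delta T
\nonumber \\
& & + \, 3a_{1}^{2}\left[L_{s}(D_{s}^{+})-L_{d}(D^{+})\right] ,
\end{eqnarray}
where $a_{1}=C_{1}+C_{2}/3$ and $\delta T$ is the difference of the valence
matrix elements of $T$. The semileptonic widths thus supply the color-singlet
part of the correction to the meson relation of \cite{GS}. The octet part
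remains undetermined.

We now examine what is left out of (\ref{eq:main}). Every omitted term vanishes
in the symmetry limit. This includes violations of quark-hadron duality, for
which we have no further estimate. The terms described by the {\em HQE} carry a
second suppression as well.

The most important are the four-quark operators of dimension 7, which in some
channels are as large as those of dimension 6 \cite{Liu}. Their contribution
can be isolated. At leading order in $\alpha_{s}$, the two interference terms
and the semileptonic term come from the same fermion-antifermion loop and
differ only in their color factors. This remains true when the loop is expanded
to first order in the spectator momentum and mass, since four-quark operators
with a gluon field strength start at dimension 8. The expressions for $\bm{P}$,
$\bm{I}$, and $\bm{p}$ therefore hold through dimension 7 once the $1/m_{c}$
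corrections are absorbed into $\bm{v}$.

W-exchange has a different Dirac structure and defines vectors $\bm{v}'$ that
differ from $\bm{v}$ at relative order $1/m_{c}$. In the combination
$\td_{2}+(1-\rho)\td_{3}$ its valence part is
$\bm{E}\cdot(\bm{w}'+\rho\,\bm{a}')$. The whole valence four-quark remainder at
this order is thus
\begin{equation}
\label{eq:R7}
{\cal R}_{7} = \bm{E}\cdot(\bm{w}'-\bm{w})
+\rho\,\bm{E}\cdot(\bm{a}'-\bm{a}) \, .
\end{equation}
Both terms require symmetry breaking and a power of $1/m_{c}$. The first also
vanishes if the light quarks move independently in a common mean field. The
second contains all direct effects of the mass of the participating strange
quark, and it has the additional factor $\rho \simeq 0.14$.

The nonvalence term (\ref{eq:sea}) is the symmetry-breaking difference of two
Zweig-suppressed matrix elements. No other combination of the $\delta_{i}$
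removes it completely. Indeed, $\td_{6}$ fixes $n_{Y}$, Eq.~(\ref{eq:sea}) then
fixes $n_{Z}$, and (\ref{eq:table}) fixes $\bm{a}$ and $\bm{w}$, so the system
(\ref{eq:system}) has rank six.

Radiative corrections change the weights in (\ref{eq:sumrule}) at relative
order $\alpha_{s}$, and these weights multiply only symmetry-breaking
differences. The corrections can be included by solving (\ref{eq:system}) with
higher-order coefficients \cite{NLO}, which we have not done. We have also
dropped the symmetry-breaking parts of the remaining two-quark terms of order
$1/m_{c}^{3}$. These lack the phase-space enhancement of the four-quark terms.

The phase-space violation of $\Delta=0$ can be computed. The free-quark factors
for one and two strange quarks in the final state are \cite{Cortes}
\begin{eqnarray}
F_{1} & = & 1-8x-12x^{2}\ln x+O(x^{3}) \, , \\
F_{2} & = & 1-16x+24x^{2}-24x^{2}\ln x+O(x^{3}) \, . \nonumber
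\end{eqnarray}
Hence $\Delta=A\Gamma_{0}(2F_{1}-F_{2}-1) \simeq -24x^{2}A\Gamma_{0}$, in
agreement with (\ref{eq:single}). For $x=0.007$ this is about $10^{-3}$ of the
free-quark nonleptonic width.

We turn to the data. By (\ref{eq:N02}), favored and doubly suppressed decays
need not be separated. It is enough to know whether strangeness changes by an
even or an odd amount, so $K^{0}$ need not be distinguished from
$\overline{K}^{0}$. Even so, to our knowledge the inclusive suppressed
fractions of these baryons and the inclusive semileptonic width of $\Xz$ have
not been measured. We therefore cannot yet give a numerical prediction from
(\ref{eq:main}). The following estimates only indicate its sensitivity.

We use $s^{2}=0.0506$, $C_{1}=1.25$, and $C_{2}=-0.50$, so that $\sigma=1.81$,
$\rho=0.138$, and $A=4.19$. As a reference point we take the symmetry limit
with the lifetimes (\ref{eq:exp}), $BR_{SL}(\Lc)=3.95\%$ \cite{GMN}, and an
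assumed $L_{s}(\Xz)=0.3 \, {\rm ps}^{-1}$. The singly suppressed nonleptonic
branching ratios are then $6.0\%$ for $\Lc$ and $8.7\%$ for $\Xz$. Furthermore,
$\phi=0.18$, $W \simeq 6.4 \, {\rm ps}^{-1}$, and $f(\phi)=0.25$, so only a
quarter of ${\cal R}$ reaches $\Gamma(\Xp)=2.19 \, {\rm ps}^{-1}$. For
$\Gamma_{0} \simeq 0.2 \, {\rm ps}^{-1}$ and $\kappa \simeq 0.01$, the last
term of (\ref{eq:W}) is about $1\%$ of $W$. The uncertainty in $m_{c}^{5}$ is
thus unimportant.

Suppose that the inputs are measured with independent relative errors of $5\%$.
The suppressed branching ratios of $\Lc$ and $\Xz$, the fraction $\phi$, and
$L_{s}(\Xz)$ then contribute $0.09$, $0.15$, $0.08$, and
$0.07 \, {\rm ps}^{-1}$ to the error of $\Gamma(\Xp)$. The other inputs
contribute about $0.02 \, {\rm ps}^{-1}$, and the total is $9\%$. In the
formula of \cite{GS}, the same precision on the $\Lc$ branching ratio alone
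gives $14\%$, owing to the cancellation in the first line of (\ref{eq:old}).

To illustrate the theoretical error, take the quark-model relation $X=Y$ for
the valence quarks. The isospin splitting
$\Gamma(\Xz)-\Gamma(\Xp)=(c^{2}\bm{E}+s^{2}\bm{P}-\bm{I}+2s^{2}\bm{p})
\cdot\bm{v}$ then fixes $Y=0.54 \, {\rm ps}^{-1}$. For $\bm{a}=0.3\,\bm{v}$ the
symmetry-limit formula is wrong by $0.54 \, {\rm ps}^{-1}$, a quarter of the
width. Equation (\ref{eq:main}) is unaffected at dimension 6. Even a $100\%$
correction of dimension 7, $\bm{a}'=2\bm{a}$, changes it by less than $2\%$.
For $\bm{w}=0.3\,\bm{v}$ the symmetry-limit formula is wrong by
$0.21 \, {\rm ps}^{-1}$. The error of (\ref{eq:main}) is then
$0.25 \, {\rm ps}^{-1}$ times the relative difference between $\bm{w}'$ and
$\bm{w}$. For this second type of breaking, the gain does depend on the
convergence of the $1/m_{c}$ series.

For mesons, the rule (\ref{eq:single}) can already be applied. Written for the
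doubly and singly suppressed branching ratios, it reads
\begin{equation}
\label{eq:dcs}
BR_{DCS} = \frac{s^{2}}{c^{2}-s^{2}}
\left(BR_{SCS}-s^{2}BR_{NL}\right) .
\end{equation}
With $BR_{NL}(D^{+})=0.68$ \cite{GMN} and the estimate
$BR_{SCS}(D^{+})=0.140 \pm 0.026$ obtained from exclusive modes in \cite{GS},
we find $BR_{DCS}(D^{+})=(5.9 \pm 1.5)\times 10^{-3}$. The error is that of the
input, and no flavor symmetry of the matrix elements is assumed.

The analysis also extends to $b$ baryons, which give a version of the lifetime
formula that needs no $\Xp$ data. We use Eq.~(19) of \cite{Vol}, summed over
the Cabibbo modes of $b \rightarrow c$. It neglects terms of order
$m_{c}^{2}/m_{b}^{2}$, and we drop its flavor-singlet term of order
$\alpha_{s}$. The four-quark part of the width is then
$\bm{E}_{b}\cdot\bm{v}_{u}+\bm{I}_{b}\cdot(\bm{v}_{d}+\bm{v}_{s})$, multiplied
by $|V_{cb}|^{2}m_{b}^{2}/m_{c}^{2}$. The coefficients follow from
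(\ref{eq:LO}) with $C_{1,2}$ taken at $m_{b}$. Hybrid renormalization leaves
$X$ unchanged and multiplies $Z$ by
$\xi=[\alpha_{s}(m_{c})/\alpha_{s}(m_{b})]^{1/2}$, so that
$Y \rightarrow Y+(\xi-1)Z/3$. The difference
\begin{equation}
\delta_{b} = \frac{m_{c}^{2}}{|V_{cb}|^{2}m_{b}^{2}}
\left[\Gamma(\Xi_{b}^{0})-\Gamma(\Lambda_{b}^{0})\right]
\end{equation}
has the four-quark part
$\bm{I}_{b}\cdot(\bm{a}+\bm{n})+(\bm{E}_{b}+\bm{I}_{b})\cdot\bm{w}$. For
$\bm{n}=0$ this is
\begin{eqnarray}
\label{eq:b}
\td_{b} & = & A_{b}(a_{Y}-w_{Y})-k_{-}a_{Z}+k_{+}w_{Z} \, , \nonumber \\
k_{\pm} & = & \xi(1\pm\rho_{b})\sigma_{b}-A_{b}(\xi-1)/3 \, .
\end{eqnarray}
From (\ref{eq:table}) we have $a_{Y}=\td_{4}$, $w_{Y}=\td_{5}$, and
$a_{Z}=(3A\td_{4}-\td_{3})/[(2+\rho)\sigma]$. Equation (\ref{eq:b}) supplies
the missing $w_{Z}$. With $C_{1}(m_{b})=1.11$, $C_{2}(m_{b})=-0.25$, and
$\xi=1.3$, one has $A_{b}=3.33$, $k_{+}=1.43$, and $k_{-}=1.27$. The first two
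rows of (\ref{eq:table}) then give
\begin{equation}
\label{eq:bfinal}
c^{2}\td_{1}+s^{2}\td_{2} =
0.38\,\td_{3}+2.5\,\td_{4}+4.0\,\td_{5}-1.1\,\td_{b} \, .
\end{equation}
Equations (\ref{eq:old}), (\ref{eq:twoquark}), and (\ref{eq:bfinal}) express
$\tau(\Xp)$ entirely through other baryons, again with the valence breaking of
dimension 6 removed. Unlike (\ref{eq:main}), this version has an error of order
$m_{c}^{2}/m_{b}^{2}$ even in the symmetry limit. The measurement
$\tau(\Xi_{b}^{0})/\tau(\Lambda_{b}^{0})=1.004 \pm 0.009 \pm 0.006$ \cite{LHCb}
determines $\delta_{b}$ to $\pm 0.4 \, {\rm ps}^{-1}$ for $|V_{cb}|=0.042$ and
$m_{b}/m_{c}=3.3$. This corresponds to about $20\%$ of $\Gamma(\Xp)$, which is
comparable to the symmetry-breaking error it replaces but will decrease with
more data.

In summary, the $\Xp$ lifetime can be related to measurable quantities without
assuming $SU(3)_{flavor}$ symmetry for the leading valence matrix elements.
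Equation (\ref{eq:main}) stays exact when the symmetry holds, and the sum rule
behind it is the only combination of $\delta_{1},\ldots,\delta_{5}$ from which
those matrix elements cancel.

Testing it requires the singly Cabibbo suppressed fractions of the three
antitriplet baryons and the semileptonic widths of $\Lc$ and $\Xz$, resolved by
strangeness. A failure of the earlier relations could be attributed to ordinary
symmetry breaking in the baryon wave functions. A significant failure of
(\ref{eq:main}) would instead point to large symmetry breaking in nonvalence
contributions, in higher-order corrections, or in violations of quark-hadron
duality.

\end{document}
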